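\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\F{\mathbf{F}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Bi{\mathbf{i}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\eps{\varepsilon}
\newcommand\CE{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{The normal vector of a random hyperplane, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the hyperplane spanned by $n-1$ independent vectors with iid entries
in $\R^n$ or $\C^n$. Nguyen and Vu proved that its unit normal behaves like a
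uniform point of the sphere in four respects: the largest coordinate, the
smallest coordinate, the joint law of several coordinates, and the inner
product with a fixed vector.

We give a short proof of their theorem. Its main step is to reveal the vectors
one by one and follow the projection of a fixed vector onto their orthogonal
complement. The proof needs only eight moments instead of a sub-gaussian tail,
and it makes no symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and let $\beta\in\{1,2\}$ be its real dimension. As
in \cite{NV}, we call an $\F$-valued random variable \emph{normalized} when its
$\beta$ real coordinates are iid with mean $0$ and variance $1/\beta$. Two
examples are the standard gaussian $g_\F$ and the Bernoulli variable, whose
real coordinates are $\pm\beta^{-1/2}$.

Given a normalized $\xi$, let $v=(\xi_1,\dots,\xi_n)$ consist of iid copies of
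$\xi$. Let $v_1,\dots,v_{n-1}$ be independent copies of $v$, and let $A$ be the
matrix with rows $v_i^T$. Our object is a unit vector $x\in\F^n$ such that
$x^*v_i=0$ for all $i$, that is, $A\bar x=0$. We select such a vector by any
measurable rule, and multiply it by an independent uniform scalar of modulus
one. We never need $A$ to have full rank. The convention $Ax=0$ leads to the
same statements, by conjugation.

For gaussian $\xi$, the vector $x$ is a standard gaussian vector divided by its
length. Hence its coordinates are close to independent gaussians of variance
$1/n$. The largest has order $\sqrt{\log n/n}$, and the smallest modulus
$\|x\|_{\min}=\min_i|x_i|$ has order $n^{-1/2-1/\beta}$. The main theorem of
Nguyen and Vu \cite[Theorem 1.4]{NV} says that this picture persists for every
sub-gaussian $\xi$. We prove it in the following stronger form.

Throughout, $C,c>0$ and all implied constants depend only on $\E|\xi|^8$ and may
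change from line to line, so we may assume that $n$ is large. We write
$\|\cdot\|$ for the Euclidean norm and the operator norm.

\begin{theorem}[Main result]\label{thm:main}
Let $\xi$ be normalized, with $\E|\xi|^8<\infty$.
\begin{itemize}
\item (the largest coordinate) For every unit vector $u$ and every $m>0$,
\begin{equation}\label{eqn:max}
\P\big(|x^*u|\ge\sqrt{m/n}\big)\le Ce^{-cm},\quad\text{and so}\quad
\P\big(\|x\|_\infty\ge\sqrt{m/n}\big)\le Cne^{-cm}.
\end{equation}

\item (the smallest coordinate) For every $\eps>0$,
\begin{equation}\label{eqn:min}
\P\big(\|x\|_{\min}\le\eps n^{-1/2-1/\beta}\big)
\le C(\eps^\beta+n^{-1/2})\log n.
\end{equation}

\item (joint distribution) Let $U$ be an $n\times d$ matrix with orthonormal
columns, and let $G$ be a standard gaussian vector in $\F^d$. For every
$1$-Lipschitz $f:\F^d\to\R$,
\begin{equation}\label{eqn:lip}
|\E f(\sqrt n\,U^*x)-\E f(G)|\le Cd\,n^{-1/60}.
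\end{equation}
For every Borel set $\Omega\subset\F^d$,
\begin{equation}\label{eqn:sets}
|\P(\sqrt n\,U^*x\in\Omega)-\P(G\in\Omega)|
\le Cd\,n^{-1/120}+\P\big(\dist(G,\partial\Omega)\le n^{-1/120}\big),
\end{equation}
and the last term can be omitted if $\Omega$ is convex.

\item (inner product with a fixed vector) For any deterministic unit vectors
$u=u_n\in\F^n$,
\begin{equation}\label{eqn:inner}
\sqrt n\,x^*u\overset{d}{\to}g_\F.
\end{equation}
\end{itemize}
\end{theorem}

Taking coordinate vectors as the columns of $U$ gives the joint law of
$(\sqrt n\,x_{i_1},\dots,\sqrt n\,x_{i_d})$. If $d\le n^{1/300}$, the error for
convex sets is at most $d^{-1}$. In \cite{NV} the first bound has $n^2$ in
place of $n$, and \eqref{eqn:inner} is obtained only for symmetric $\xi$.

\begin{remark}\label{rem:reading}
Three phrases in the arXiv statement of \cite[Theorem 1.4]{NV} are false if read
literally. In each case Theorem \ref{thm:main} contains what the argument of
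\cite{NV} establishes.
\begin{enumerate}
\item By \eqref{eqn:max}, for any fixed $K$ we have
$\|x\|_\infty\le C_K\sqrt{\log n/n}$ with probability $1-O(n^{-K})$. The
constant has to depend on $K$, even for gaussian $\xi$.

\item The bound $\|x\|_{\min}\ge n^{-3/2}\log^{-O(1)}n$ is stated there with
probability $1-n^{-\delta}$, and derived with probability $1-1/\log n$. Over
$\R$ the stated probability is impossible, since for gaussian entries
$\P(\|x\|_{\min}\le\eps n^{-3/2})\ge c\eps-e^{-cn}$ when $\eps\le1$. From
\eqref{eqn:min} we get $\|x\|_{\min}\ge n^{-3/2}\log^{-K-1}n$ with probability
$1-O(\log^{-K}n)$, for any fixed $K>0$. Over $\C$ the stated probability is
correct, and follows by taking $\eps=n^{-1/2}$.

\item The joint law is compared there on all measurable sets, with no boundary
term. For Bernoulli entries $|x_1|$ takes finitely many values, so some set has
probability $1$ for one law and $0$ for the other. The argument of \cite{NV}
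treats the sets $\{z:|z_i|\le t_i\text{ for all }i\}$, which are convex.
\end{enumerate}
\end{remark}

\subsection{The method}
Let $H_k$ be the orthogonal complement of $v_k,\dots,v_{n-1}$, which typically
has dimension $k$, and let $P_k$ be the projection onto it. Passing from $H_j$
to $H_{j-1}$ multiplies the squared length of the projection of a fixed unit
vector $u$ by a factor with mean $1-1/j+O(j^{-3/2})$. The errors are summable,
so $\|P_ku\|^2$ is close to $k/n$ (Lemma \ref{lemma:key}).

Since $x\in H_k$, this gives \eqref{eqn:max} at once. It also gives
\eqref{eqn:lip}: the remaining $k-1$ rows look gaussian inside $H_k$, so $x$ is
almost uniform on the sphere of $H_k$. Both \eqref{eqn:sets} and
\eqref{eqn:inner} follow from \eqref{eqn:lip}. The bound \eqref{eqn:min} needs
one further input, a Littlewood--Offord estimate. That estimate is known for
sub-gaussian entries, and we include a full proof, which \eqref{eqn:max} makes
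short.

\subsection{Earlier work}
Nguyen and Vu project a few \emph{columns} of $A$ away from the others. This
controls a few coordinates of $x$, up to an unknown normalization. For the
largest coordinate they use the Hanson--Wright inequality and a net. For the
joint law they recover the normalization by sampling, and import a flatness
theorem and a Berry--Esseen theorem for frames from Tao and Vu \cite{TV}. The
inner product requires a separate moment computation, where symmetry enters.
The smallest coordinate rests on the least singular value theorem of \cite{RV1}
and the negative second moment identity. Working with rows, we see the whole
unit vector $x$ inside $H_k$, and we use no result on random matrices. We do
keep from \cite{TV,NV} the idea of freezing most of $A$ and comparing a small
projected matrix with a gaussian one.

The column method was developed further by Luh and O'Rourke \cite{LO} and by
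Lytova and Tikhomirov \cite{LT}. H\"aggblom \cite{Hag} recently used it to
rederive the limit law of two coordinates. For the related and harder problem
of delocalizing all eigenvectors, see \cite{CL}.

The rank-one update of a projection is classical, and its repeated use has
precedents. The closest that we know is due to Letwin and Polavarapu
\cite[Theorem 4.4]{LP}. They reveal the vectors one at a time to show that the
expected projection onto the normal line is comparable to $I/n$. The update
also appears in \cite{DLLM}, for expected residual projections, and in
\cite{LPZ}, for the projection of the all-ones vector. Our contribution is the
high moment and variance bounds of Lemma \ref{lemma:key}, and the deduction of
the theorem from them.

Section \ref{section:lemmas} contains three elementary lemmas. We prove
\eqref{eqn:max} in Section \ref{section:max}, \eqref{eqn:min} in Section
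\ref{section:min}, and \eqref{eqn:lip} in Section \ref{section:normality}. The
last two statements are deduced in Section \ref{section:sets}.

\section{The supporting lemmas}\label{section:lemmas}

We quote two textbook facts. By the inequalities of Burkholder \cite{Bur} and
Minkowski, martingale differences $\Delta_i$ satisfy
\begin{equation}\label{eqn:burkholder}
\Big\|\sum_i\Delta_i\Big\|_{L^4}^2\le C\sum_i\|\Delta_i\|_{L^4}^2.
\end{equation}
By Kantorovich--Rubinstein duality \cite[Section 11.8]{Dud}, two integrable
random vectors $X,Y$ in a Euclidean space can be coupled so that $\E\|X-Y\|$
equals the supremum of $\E F(X)-\E F(Y)$ over $1$-Lipschitz functions $F$.

Put $\tau=\Re(\xi_1-\xi_2)/2\pi$. The Paley--Zygmund and Markov inequalities
give $B>1$, depending only on $\E|\xi|^8$, such that
\begin{equation}\label{eqn:tau}
\P(1/B\le|\tau|\le B)\ge1/B.
\end{equation}
In particular every atom of $\xi$ has mass at most $\sqrt{1-1/B}$.

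In this section $P$ is the orthogonal projection onto a fixed subspace
$H\subset\F^n$ of dimension $j\ge1$. The first lemma is standard; see
\cite[Lemma B.26]{BS} and \cite{Odl}.

\begin{lemma}\label{lemma:length}
We have $\big\|\,\|Pv\|^2-j\,\big\|_{L^4}\le C\sqrt j$ and
$\P(Pv=0)\le e^{-cj}$.
\end{lemma}

\begin{proof}
The variable $\|Pv\|^2-j$ is the sum of the martingale differences
\[
\Delta_i=P_{ii}(|\xi_i|^2-1)+2\Re\Big(\bar\xi_i\sum_{l<i}P_{il}\xi_l\Big).
\]
By \eqref{eqn:burkholder}, $\|\Delta_i\|_{L^4}^2\le C\sum_l|P_{il}|^2=CP_{ii}$.
A second use of \eqref{eqn:burkholder} gives the first bound. On $H^\perp$,
some $n-j$ coordinates determine the other $j$. Conditioning on the former
gives the second bound.
\end{proof}

The next lemma says that each direction of $H$ receives, on average, a share of
about $1/j$ of $\|Pv\|^2$.

\begin{lemma}\label{lemma:share}
Fix a unit vector $w\in H$. Let $b\in[0,1]$ be a random variable such that
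$|w^*v|^2=b\|Pv\|^2$. Then
\[
\E b^2\le Cj^{-2}\quad\text{and}\quad|j\,\E b-1|\le Cj^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $a=|w^*v|^2$ and $S=\|Pv\|^2$. Then $\E a=1$, and Lemma \ref{lemma:length}
for the projection $ww^*$ gives $\|a\|_{L^2}\le C$. Considering the cases
$S\ge j/2$ and $S<j/2$, we see that
\[
jb\le2a+4(S-j)^2/j.
\]
Thus $\|jb\|_{L^2}\le C$, by Lemma \ref{lemma:length}. Since $jb-a=b(j-S)$, it
follows that $|j\,\E b-1|\le\|b\|_{L^2}\|S-j\|_{L^2}\le Cj^{-1/2}$.
\end{proof}

The third lemma is Lindeberg's central limit theorem, with its usual proof.

\begin{lemma}\label{lemma:clt}
Let $\kappa=\sum_{l=1}^n\|Pe_l\|^3$. One can couple $v$ with a standard
gaussian vector $g$ of $H$ so that $\E\|Pv-g\|\le C(j\kappa)^{1/3}$.
\end{lemma}

\begin{proof}
Let $F:H\to\R$ be $1$-Lipschitz, and put $F_\delta(z)=\E F(z+\delta g)$. Then
$|F-F_\delta|\le\delta\sqrt j$. The third derivative of $F_\delta$ in any unit
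direction is $O(\delta^{-2})$, as one sees by putting one derivative on $F$ and
two on the gaussian density.

In $Pv=\sum_l\xi_lPe_l$, replace the $\xi_l$ one by one with independent copies
of $g_\F$. The real coordinates of $\xi$ and $g_\F$ have the same joint moments
up to order two. By Taylor's formula, the $l$-th replacement therefore changes
the mean of $F_\delta$ by $O(\delta^{-2}\|Pe_l\|^3)$. Hence
\[
|\E F(Pv)-\E F(g)|\le2\delta\sqrt j+C\delta^{-2}\kappa.
\]
Take $\delta^3=\kappa/\sqrt j$ and apply duality.
\end{proof}

\section{The largest coordinate: proof of \eqref{eqn:max}}\label{section:max}

We define subspaces $\F^n=H_n\supset H_{n-1}\supset\dots\supset H_1$ with
$\dim H_j=j$, and write $P_j$ for the orthogonal projection onto $H_j$. Given
$H_{j+1}$, put $H_j=H_{j+1}\cap v_j^\perp$ if $P_{j+1}v_j\ne0$. Otherwise let
$H_j$ be a hyperplane of $H_{j+1}$, chosen by a fixed measurable rule. Thus
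$H_j$ depends only on $v_j,\dots,v_{n-1}$.

Let $\CE_k$ be the event that $P_{j+1}v_j\ne0$ for all $j\ge k$. On this event
$H_k=\{v_k,\dots,v_{n-1}\}^\perp$. Together with Lemma \ref{lemma:length}, this
gives
\begin{equation}\label{eqn:inside}
x\in H_k\ \text{ on }\CE_k,\qquad\P(\CE_k)\ge1-Ce^{-ck}.
\end{equation}

\begin{lemma}[Key lemma]\label{lemma:key}
Fix a unit vector $u$, and put $X_k=\frac nk\|P_ku\|^2$. For $2\le k\le n$,
\[
\|X_k\|_{L^k}\le C_0\quad\text{and}\quad\|X_k-1\|_{L^2}\le C_0k^{-1/2},
\]
where $C_0\ge1$ depends only on $\E|\xi|^8$.
\end{lemma}

We first deduce \eqref{eqn:max}. Put $k=\lfloor m/(eC_0)\rfloor$. We may assume
that $m\le n$ and $k\ge2$, since the claim is trivial otherwise. On $\CE_k$ we
have $|x^*u|\le\|P_ku\|$. By Markov's inequality,
\[
\P(|x^*u|^2\ge m/n)\le Ce^{-ck}+\P(X_k\ge m/k)
\le Ce^{-ck}+(C_0k/m)^k\le Ce^{-cm}.
\]
The bound on $\|x\|_\infty$ follows by taking $u=e_1,\dots,e_n$.

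\begin{proof}[Proof of Lemma \ref{lemma:key}]
Let $\E_j$ denote expectation given $v_{j+1},\dots,v_{n-1}$. Write
$P_j=P_{j+1}-hh^*$, with $h$ a unit vector in $H_{j+1}$. In both cases of the
construction, $P_{j+1}v_j$ is a multiple of $h$. Choose a unit vector
$w\in H_{j+1}$, depending only on $v_{j+1},\dots,v_{n-1}$, such that
$P_{j+1}u=\|P_{j+1}u\|w$. With $b=|w^*h|^2$ we have
\[
\|P_ju\|^2=(1-b)\|P_{j+1}u\|^2\quad\text{and}\quad
|w^*v_j|^2=b\|P_{j+1}v_j\|^2.
\]
The first identity says that
\[
X_j=X_{j+1}(1+Z_j),\qquad Z_j:=\frac{1-(j+1)b}{j}\in[-1,1/j].
\]
The second allows us to apply Lemma \ref{lemma:share} conditionally, and we get
\begin{equation}\label{eqn:Z}
|\E_jZ_j|\le Cj^{-3/2},\qquad\E_jZ_j^2\le Cj^{-2}.
\end{equation}

For $j\ge k$ we have $kZ_j\le1$. As $e^s\le1+s+s^2$ for $s\le1$,
\[
\E_j(1+Z_j)^k\le\E_je^{kZ_j}\le1+Ckj^{-3/2}+Ck^2j^{-2}.
\]
Iterating from $X_n=1$ gives the first bound:
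\[
\E X_k^k\le\exp\Big(C\sum_{j\ge k}(kj^{-3/2}+k^2j^{-2})\Big)\le e^{Ck}.
\]

In particular $\|X_j\|_{L^2}\le C$ for all $j\ge2$. Now write
\[
X_k-1=\sum_{j=k}^{n-1}X_{j+1}\E_jZ_j+\sum_{j=k}^{n-1}X_{j+1}(Z_j-\E_jZ_j).
\]
The terms of the second sum are orthogonal in $L^2$. By \eqref{eqn:Z},
\[
\|X_k-1\|_{L^2}\le C\sum_{j\ge k}j^{-3/2}
+C\Big(\sum_{j\ge k}j^{-2}\Big)^{1/2}\le Ck^{-1/2}.\qedhere
\]
\end{proof}

\section{The smallest coordinate: proof of \eqref{eqn:min}}\label{section:min}

We need the following small ball estimate.

\begin{lemma}\label{lemma:ball}
Let $v$ be independent of $x$. With probability $1-O(n^{-3/2})$, the vector $x$
satisfies
\[
\P\big(|x^*v|\le\eps\,\big|\,x\big)\le C(\eps^\beta+n^{-3/2})
\quad\text{for all }\eps\ge0.
\]
\end{lemma}

For sub-gaussian entries this is a weak form of the distance estimate of
Rudelson and Vershynin \cite{RV1,RV2}; see \cite{Luh} for the complex case. We
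prove it at the end of the section. The deduction of \eqref{eqn:min} uses an
averaging over large coordinates, as in \cite{RV1,LT}.

Put $t=\eps n^{-1/\beta}$. We may assume that $t<1/2$. Call a pair $(i,l)$ of
distinct indices \emph{bad} if $x_l\ne0$ and $|x_i|\le2t|x_l|$. Let
$c_1,\dots,c_n\in\F^{n-1}$ be the columns of $A$, and let $w$ be a unit normal
to the $n-2$ columns other than $c_i,c_l$, chosen as a function of them.
Applying $w^*$ to $A\bar x=0$ gives
\[
\bar x_i\,w^*c_i+\bar x_l\,w^*c_l=0.
\]
So if the pair is bad, then $|w^*c_l|\le2t|w^*c_i|$. Condition on $w$ and
$c_i$, and apply Lemma \ref{lemma:ball} in dimension $n-1$. Since
$\E|w^*c_i|^\beta\le1$, we obtain
\[
\P\big((i,l)\text{ is bad}\big)\le C(t^\beta+n^{-3/2}).
\]

By \eqref{eqn:max}, $\|x\|_\infty^2\le C\log n/n$ with probability $1-O(1/n)$.
In that case at least $cn/\log n$ coordinates have modulus at least
$1/(2\sqrt n)$, because the others contribute at most $1/4$ to $\|x\|^2$. If
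also $\|x\|_{\min}\le t/\sqrt n$, then there are at least $cn/\log n$ bad
pairs. Markov's inequality gives
\[
\P(\|x\|_{\min}\le t/\sqrt n)
\le\frac Cn+\frac{C\log n}{n}\,n^2(t^\beta+n^{-3/2}),
\]
and \eqref{eqn:min} follows.

\begin{proof}[Proof of Lemma \ref{lemma:ball}]
We follow the least common denominator argument of \cite{RV1,RV2}. Put
$\alpha=\log n$, and let $\Lambda\subset\F^n$ be the lattice of vectors whose
$\beta n$ real coordinates are integers. For a unit vector $y$ define
\[
D(y)=\inf\big\{|t|:\ t\in\F,\ \dist(ty,\Lambda)<\min(|t|,\alpha)\big\}.
\]

\emph{Step 1: a large denominator suffices.} The characteristic function
$\phi$ of $\Re\xi$ satisfies $|\phi(s)|^2=\E\cos(2\pi s\tau)$. Hence
\[
|\phi(s)|\le e^{-(1-|\phi(s)|^2)/2}\le\exp\big(-4\,\E\dist(s\tau,\Z)^2\big).
\]
Multiply this over the real coordinates of $ty$ and use \eqref{eqn:tau}. For
$|t|<D(y)/B$ we get
\[
\big|\E e^{\Bi\Re((ty)^*v)}\big|\le\exp\big(-4\,\E\dist(\tau ty,\Lambda)^2\big)
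\le e^{-c|t|^2}+e^{-c\alpha^2}.
\]
Let $\gamma\in\F$ have independent $N(0,1)$ real coordinates, so that
$e^{-|z|^2/2}=\E e^{\Bi\Re(\bar\gamma z)}$ for $z\in\F$. Take $z=y^*v/\eps$ and
$t=\gamma/\eps$. Whenever $\eps\ge\alpha/\min(D(y),n^2)$, it follows that
\begin{equation}\label{eqn:laplace}
\E e^{-|y^*v|^2/2\eps^2}\le\E e^{-c|\gamma|^2/\eps^2}+e^{-c\alpha^2}
+\P(|\gamma|\ge\alpha/B)\le C\eps^\beta.
\end{equation}
Thus the conclusion of the lemma holds if $D(x)>n^2$.

\emph{Step 2: the denominator is large.} We first discard two rare events. By
\eqref{eqn:burkholder}, $\|v_i^*v_l\|_{L^4}^2$ is $O(n)$ for $i\ne l$, and it
is $O(n^2)$ for $i=l$. Since $\|A\|^4\le\sum_{i,l}|v_i^*v_l|^2$, we have
$\E\|A\|^8\le Cn^6$. By this and \eqref{eqn:max}, with probability
$1-O(n^{-3/2})$,
\[
\|A\|\le n^{15/16}\quad\text{and}\quad\|x\|_\infty\le\alpha/\sqrt n.
\]
Assume these bounds, and put $R_0=\sqrt n/(2\alpha)$. For $|t|\le R_0$ the
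origin is a closest lattice point to $tx$, so $D(x)\ge R_0$.

Suppose that $D(x)\le n^2$. Passing to a limit in the definition of $D(x)$, we
find a multiple of $x$ in the deterministic set
\[
T=\big\{z:\ R_0\le\|z\|=D(z/\|z\|)\le n^2,\ \dist(z,\Lambda)\le\alpha\big\}.
\]
For each $p\in\Lambda$ that lies within distance $\alpha$ of some point of $T$,
fix one such point $z_p$. Our multiple of $x$ is within $2\alpha$ of some
$z_p$. Therefore $\|A\bar z_p\|\le s\sqrt n$, where $s=2\alpha n^{7/16}$.

For a fixed $p$, Markov's inequality and \eqref{eqn:laplace} with
$\eps=s/\|z_p\|$ give
\[
\P(\|A\bar z_p\|\le s\sqrt n)
\le e^{n/2}\big(\E e^{-|z_p^*v|^2/2s^2}\big)^{n-1}
\le(Cs/\|z_p\|)^{\beta(n-1)}.
\]
Let $R_0\le R\le n^2$. If $R\le\|z_p\|<2R$, then $\|p\|\le3R$. Comparing
volumes, the number of such $p$ is at most
$(C+CR/\sqrt n)^{\beta n}\le(C\alpha R/\sqrt n)^{\beta n}$. Their total
contribution is at most
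\[
\Big(\frac{C\alpha R}{\sqrt n}\Big)^{\beta n}
\Big(\frac{Cs}R\Big)^{\beta(n-1)}
\le Cn^4\big(C\alpha^2n^{-1/16}\big)^{\beta(n-1)}\le e^{-n}.
\]
Summing over $O(\log n)$ dyadic values of $R$ completes the proof.
\end{proof}

\section{Normality: proof of \eqref{eqn:lip}}\label{section:normality}

The laws of $x$ and $G$ are invariant under scalars $\theta$ of modulus one.
After averaging $f$ over these scalars, we may assume that $f(\theta z)=f(z)$.
Set
\[
k=\lceil n^{1/30}\rceil,\qquad\Sigma=\frac nkU^*P_kU,\qquad
\kappa=\sum_{l=1}^n\|P_ke_l\|^3.
\]
Apply Lemma \ref{lemma:key} to $u=e_l$, and to $u=Ua$ for unit vectors
$a\in\F^d$. By polarization, each entry of $\Sigma-I$ has $L^2$ norm
$O(k^{-1/2})$. Thus
\begin{equation}\label{eqn:inputs}
\E\|\Sigma-I\|_{HS}^2\le Cd^2/k,\qquad\E\tr\Sigma\le Cd,\qquad
\E\kappa\le Ck^{3/2}n^{-1/2}.
\end{equation}
Given $H_k$, let $y$ be uniform on the unit sphere of $H_k$. We compare $x$
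with $y$, and then $\sqrt n\,U^*y$ with $G$.

\subsection{From $x$ to $y$}
Fix $v_k,\dots,v_{n-1}$ so that $\CE_k$ holds, and write $\E'$ for the
conditional expectation. Use Lemma \ref{lemma:clt}, independently for each
$i<k$, to couple $v_i$ with a standard gaussian vector $g_i$ of $H_k$. By
rotation invariance, we can realize $y$ as the unit normal to
$g_1,\dots,g_{k-1}$ in $H_k$, with a uniform phase.

Since $x\in H_k$, the vector $r=x-(y^*x)y$ lies in the span of the $g_i$. In
the dual basis $(g_i')$ of this span,
\[
r=\sum_{i<k}(g_i^*x)\,g_i'.
\]
We have $|g_i^*x|\le\|g_i-P_kv_i\|$, because $x$ is orthogonal to $P_kv_i$.
Also, $1/\|g_i'\|$ is the distance from $g_i$ to the span of the other $k-2$
vectors. It is distributed as the length of a standard gaussian vector in
$\F^2$, so $\E'\|g_i'\|\le C$. As $\|r\|\le1$, the Cauchy--Schwarz inequality
gives
\[
\E'\|r\|\le\E'\|r\|^{1/2}
\le\sum_{i<k}\E'\big(\|g_i-P_kv_i\|\,\|g_i'\|\big)^{1/2}
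\le Ck(k\kappa)^{1/6}.
\]

For a suitable $\theta$ of modulus one,
$\|x-\theta y\|^2=2-2|y^*x|\le2\|r\|^2$. The restriction of $\sqrt n\,U^*$ to
$H_k$ has norm at most $\sqrt{k\tr\Sigma}$. Hence
\[
|\E'f(\sqrt n\,U^*x)-\E'f(\sqrt n\,U^*y)|
\le Ck^{3/2}(\tr\Sigma)^{1/2}(k\kappa)^{1/6}.
\]
Outside $\CE_k$ the left side is at most $2\sqrt n$. Average over
$v_k,\dots,v_{n-1}$, using H\"older's inequality, \eqref{eqn:inside} and
\eqref{eqn:inputs}. This yields
\begin{equation}\label{eqn:xy}
|\E f(\sqrt n\,U^*x)-\E f(\sqrt n\,U^*y)|
\le C\sqrt d\,k^2n^{-1/12}+C\sqrt n\,e^{-ck}.
\end{equation}

\subsection{From $y$ to $G$}
Let $\sqrt k\rho$ be the length of a standard gaussian vector in $\F^k$, and
take $\rho$ and $G$ independent of everything else. Then
$\E(\rho-1)^2\le\E(\rho^2-1)^2\le2/k$. Given $H_k$, the vector $\sqrt k\rho y$
is standard gaussian in $H_k$. So $\rho\sqrt n\,U^*y$ has the law of
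$\Sigma^{1/2}G$, and $\E\|\sqrt n\,U^*y\|^2=\E\tr\Sigma$. Since
$|\sqrt\lambda-1|\le|\lambda-1|$ for $\lambda\ge0$, we also have
\[
\E\|\Sigma^{1/2}G-G\|^2=\E\|\Sigma^{1/2}-I\|_{HS}^2\le\E\|\Sigma-I\|_{HS}^2.
\]
By \eqref{eqn:inputs},
\begin{equation}\label{eqn:yG}
|\E f(\sqrt n\,U^*y)-\E f(G)|
\le\E|\rho-1|\cdot\E\|\sqrt n\,U^*y\|+\E\|\Sigma^{1/2}G-G\|
\le\frac{Cd}{\sqrt k}.
\end{equation}
With our choice of $k$, the right sides of \eqref{eqn:xy} and \eqref{eqn:yG}
are both $O(dn^{-1/60})$. This proves \eqref{eqn:lip}.

\section{Sets and inner products: proof of \eqref{eqn:sets} and
\eqref{eqn:inner}}\label{section:sets}

Put $\eps=n^{-1/120}$ and $f(z)=\max(0,1-\dist(z,\Omega)/\eps)$. This function
is $\eps^{-1}$-Lipschitz, and
\[
1_\Omega\le f\le1_\Omega+1_{\{\dist(\cdot,\partial\Omega)\le\eps\}}.
\]
Thus \eqref{eqn:lip} gives one side of \eqref{eqn:sets}. The same argument for
the complement of $\Omega$ gives the other.

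For convex $\Omega$, Ball's bound on gaussian surface area \cite{Ball} (see
also \cite{Ben}) gives
$\P(\dist(G,\partial\Omega)\le\eps)\le Cd^{1/4}\eps$, which is absorbed by the
first term of \eqref{eqn:sets}. For the sets $\{z:|z_i|\le t_i\}$ considered in
\cite{NV} this citation is not needed: $|g_\F|$ has a bounded density, so a
union bound gives the sufficient estimate $Cd\eps$.

Finally, \eqref{eqn:lip} with $d=1$ and $U=u$ shows that
$\sqrt n\,u^*x\overset{d}{\to}g_\F$. Taking conjugates gives \eqref{eqn:inner},
and the proof of Theorem \ref{thm:main} is complete.

\end{document}
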